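# A staircase proof of the Huang–Kim theorem on online auctions with production costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Kim characterized the optimal competitive ratio for fractional online combinatorial auctions with convex production costs, and showed that posted prices approach it. The hard direction extracts a pricing function from an arbitrary randomized online algorithm. Their proof takes the minimal solution of an auxiliary integral inequality, shows that it is tight and strictly increasing, and inverts it. We avoid all of these steps. We run the algorithm on batches of buyers chosen so that the optimum grows by one per batch, and use its expected sales as the steps of a staircase price. The required inequality holds at the ends of each step by competitiveness, and in between by concavity. Neither differentiability nor strict convexity of the cost is needed.

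## 1. The theorem

We use the fractional model of Huang and Kim [1].

**Costs.** There are $m$ items. Producing $y$ units of an item costs $f(y)$, where $f:[0,\infty)\to[0,\infty)$ is convex, nondecreasing and not constant. Such an $f$ is continuous. We normalize $f(0)=0$, which changes only the additive constants below. The conjugate
$$f^*(v)=\sup_{z\ge0}\,\bigl(vz-f(z)\bigr)$$
is nonnegative and nondecreasing.

**Buyers.** Infinitesimal buyers $t\in[0,T]$ arrive in order, and the seller does not know $T$. The bundles form a set $\mathcal S\subseteq[0,1]^m$ containing $0$. The standard case is $\mathcal S=\{0,1\}^m$. As in [1], the lower bound uses single-item inputs, so for that direction one unit of item 1 alone must be a bundle.

Buyer $t$ has an arbitrary valuation $w_t:\mathcal S\to[0,\infty)$ and irrevocably receives a bundle $S_t$ on arrival. All functions of $t$ are assumed integrable. The welfare is
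$$W=\int_0^T w_t(S_t)\,dt-\sum_{j=1}^m f\Bigl(\int_0^T S_{t,j}\,dt\Bigr),$$
and $\mathrm{OPT}$ is the best welfare in hindsight. For $\alpha\ge1$, an online algorithm is *$\alpha$-competitive* if there is a constant $\beta\ge 0$ such that $\mathbb E W\ge \mathrm{OPT}/\alpha-\beta$ on every input.

**Prices.** A *pricing function* is a nondecreasing map $p:[0,\infty)\to[0,\infty)$. The mechanism $\mathcal M_p$ offers each item at unit price $p(y)$, where $y$ is the amount of that item sold so far. Each buyer takes a utility-maximizing bundle, with ties broken arbitrarily. The seller's profit from selling $y$ units of an item is
$$\Pi(y)=\int_0^y p(u)\,du-f(y).$$
Call $p$ *$\alpha$-feasible* if, for some constant $B$,
$$\Pi(y)\ \ge\ \frac1\alpha f^*(p(y))-B\qquad\text{for all }y\ge0. \tag{1}$$

**Theorem** (Theorems 1 and 2 of [1]).

**(a)** *If $p$ is $\alpha$-feasible, then $\mathcal M_p$ is incentive compatible and $\alpha$-competitive.*

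**(b)** *If some online algorithm is $\alpha$-competitive, then an $\alpha$-feasible pricing function exists. The algorithm may be randomized and need not be incentive compatible. The pricing function can be chosen to be a step function, or to be strictly increasing.*

Let $\alpha(f)$ be the infimum of those $\alpha$ for which an $\alpha$-feasible function exists. By the theorem, posted prices achieve every ratio above $\alpha(f)$, and no online algorithm achieves a ratio below it. These are Corollaries 3 and 4 of [1].

## 2. Previous work and what is new

Blum, Gupta, Mansour and Sharma [2] introduced the problem. Part (a) is the fractional form of their structural lemma. Its short proof below is essentially theirs, and we claim no novelty for it.

Part (b) is due to Huang and Kim [1], for strictly convex differentiable $f$. Their proof, the simplest earlier one that we know, has five steps.

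1. An input with a continuum of stages, together with Jensen's inequality, gives a Stieltjes integral inequality for expected sales as a function of value (their Lemma 6).
2. The pointwise infimum of all solutions of that inequality is again a solution (Lemma 7).
3. This minimal solution satisfies the inequality with equality (Lemma 7).
4. It is therefore strictly increasing (Lemma 8).
5. Its inverse satisfies (1).

Tan et al. [3, 4] proved versions with capacity limits and bounded values. The necessity proof in [3] also constructs and inverts a strictly increasing function. Sang, Sun and Tan [5, Lemma 1] give a differential-equation form for smooth strictly convex costs with no additive constant.

**The contribution is a shorter and more elementary proof of (b).** We keep the ascending input and Jensen's inequality from [1]. Ascending inputs go back at least to one-way trading [6], and discrete ones are also standard (see, e.g., [7]). Two observations then remove steps 2–5 and replace the Stieltjes integral by a finite sum.

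- If the values are spaced so that the *optimum* grows by one per batch, the discretization costs only $1/\alpha$ in the additive constant. It never has to be refined.
- The profit of a staircase price is concave on each step. It therefore suffices to bound the profit at the ends of the steps, where it is at least the algorithm's expected welfare.

Section 3 contains the entire proof and uses no result from the cited papers.

## 3. Proof of the theorem

### Part (b): from an algorithm to prices

Let $A$ be $\alpha$-competitive with additive constant $\beta\ge0$.

**The input.** For $k=1,2,\dots$ let
$$v_k=\inf_{z>0}\frac{f(z)+k}{z}. \tag{2}$$
This is the break-even price for a seller who must also cover a fixed cost $k$. Directly from (2),
$$v_1\le v_2\le\cdots,\qquad f^*(v_k)\le k,\qquad v_k/k\to0. \tag{3}$$
The second statement says that $v_kz-f(z)\le k$ for all $z$. The third holds because $\limsup_k v_k/k\le1/z$ for every $z>0$.

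If some infimum in (2) is not attained, it is approached as $z\to\infty$. Since $f(z)/z$ is nondecreasing, this gives $v_k=\sup_z f(z)/z$. The constant price $p\equiv v_k$ then has $\Pi\ge0$ and $f^*(p)\le k$, so it is $\alpha$-feasible. We may therefore assume that each infimum is attained at some $d_k>0$, so that $v_kd_k-f(d_k)=k$.

Batch $k$ consists of buyers of total mass $d_k$ who value item 1 at $v_k$ per unit and value nothing else. Present the batches to $A$ in order. If the input stops after batch $k$, then $\mathrm{OPT}\ge k$, by serving only the last batch.

**The staircase.** Let $Y_k$ be the amount of item 1 that $A$ sells to the first $k$ batches. Since $A$ is online, its distribution does not depend on whether more batches follow. Put $y_k=\mathbb E Y_k$, so that $0=y_0\le y_1\le\cdots$, and define
$$p(y)=v_k\qquad\text{for } y_{k-1}\le y<y_k .$$
Some steps may be empty.

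**At the ends of the steps.** Apply Jensen's inequality, and then competitiveness on the input that stops after batch $k$:
$$
\begin{aligned}
\Pi(y_k)&=\sum_{i=1}^k v_i(y_i-y_{i-1})-f(y_k)\\
&\ge\ \mathbb E\Bigl[\sum_{i=1}^k v_i(Y_i-Y_{i-1})-f(Y_k)\Bigr]\ \ge\ \frac k\alpha-\beta .
\end{aligned}\tag{4}
$$
This holds trivially for $k=0$. It also gives $v_ky_k\ge\Pi(y_k)\ge k/\alpha-\beta$ for $k\ge1$. Since $v_k/k\to0$, we get $y_k\to\infty$. Thus $p$ is a nondecreasing function defined on all of $[0,\infty)$.

**Inside the steps.** On $[y_{k-1},y_k]$ the function $\Pi$ is affine minus convex, hence concave, so its minimum is at an endpoint. For $y_{k-1}\le y<y_k$, (4) and (3) give
$$\Pi(y)\ \ge\ \frac{k-1}{\alpha}-\beta\ \ge\ \frac1\alpha f^*(p(y))-\Bigl(\beta+\frac1\alpha\Bigr).$$
This is (1).

**Strict monotonicity.** We have $p(0)\ge v_1>0$, because $f$ is convex and not identically zero. The function $p(y)-p(0)e^{-y}$ is then nonnegative and strictly increasing. Using it in place of $p$ lowers $\Pi$ by at most $p(0)$ and does not raise $f^*(p(y))$. So it is also $\alpha$-feasible. ∎

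### Part (a): from prices to a mechanism

A buyer's prices do not depend on her report, and she receives a favorite bundle at those prices. Hence $\mathcal M_p$ is incentive compatible.

Consider any run. Let $x_j$ be the final sales of item $j$. Let $U$ be the buyers' total utility, which is nonnegative since the empty bundle is free. Welfare is utility plus profit:
$$W=U+\sum_j\Pi(x_j).$$

Take any other allocation, and suppose it uses $z_j$ units of item $j$. Prices only rise, so each buyer could have bought her bundle in that allocation at unit prices at most $p(x_j)$. The total value of that allocation is therefore at most $U+\sum_j p(x_j)z_j$. Subtracting its cost $\sum_jf(z_j)$ gives
$$\mathrm{OPT}\le U+\sum_j f^*(p(x_j)).$$
By (1) and $U\ge U/\alpha$, we conclude that $W\ge \mathrm{OPT}/\alpha-mB$. ∎

## 4. Complements

Nothing in this section is used above.

### 4.1 Infinitesimal buyers as a limit

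The word "infinitesimal" in [1] can also be read as a limit of finite markets. In that reading there are $n$ buyers of size $\delta$, with bundles in $\delta\mathcal S$ and total mass $T=n\delta$. Competitiveness means that $\mathbb EW\ge\mathrm{OPT}/\alpha-\beta-o(1)$ as $\delta\to0$, uniformly over inputs of bounded mass. The theorem holds in this reading too.

In (a), the revenue from item $j$ becomes a left Riemann sum of mesh at most $\delta$. Since $p$ is monotone, the sum is at least $\int_0^{x_j}p-\delta p(T)$. The total extra loss is at most $m\delta p(T)=o(1)$.

In (b), let batch $k$ have $\lceil d_k/\delta\rceil$ buyers, so that $\mathrm{OPT}\ge k-o(1)$ after it. For each $k$, the expected sales $y_k$ stay bounded as $\delta\to0$. By a diagonal argument they converge, for all $k$, along one sequence $\delta\to0$. Since $f$ is continuous, the staircase built from the limits satisfies $\Pi(y_k)\ge k/\alpha-\beta$. The rest of the proof is unchanged.

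### 4.2 Keeping the additive constant

The theorem allows any constant in (1), but one can also keep the algorithm's own $\beta$, including $\beta=0$. Assume $f(z)/z\to\infty$, as the lower-bound inputs of [1] require. Then every infimum in (2) is attained.

Replace $k$ by $k\varepsilon$ in (2), where $0<\varepsilon\le1$. The same proof gives a staircase $p_\varepsilon$ that satisfies (1) with $B=\beta+\varepsilon/\alpha$. In (1), use $\Pi(y)\le yp_\varepsilon(y)$ and $f^*(v)\ge vz-f(z)$ with $z=\alpha(y+1)$. This gives
$$p_\varepsilon(y)\le f\bigl(\alpha(y+1)\bigr)/\alpha+\beta+1 .$$
The functions $p_\varepsilon$ are thus monotone and locally uniformly bounded. By Helly's selection theorem they converge pointwise along some sequence $\varepsilon\to0$. By dominated convergence and continuity of $f^*$, the limit is a pricing function satisfying (1) with $B=\beta$.

### 4.3 Power costs

Huang and Kim use their tight solution once more, in an inductive lower bound for power costs [1, Theorem 9]. That result also follows directly from (1).

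**Proposition 1** (Huang–Kim). *If $f(y)=ay^s$ with $a>0$ and $s>1$, then $\alpha(f)=s^{s/(s-1)}$.*

*Proof.* Scaling $f$ and $p$ by the same factor preserves feasibility, so take $f(y)=y^s/s$. With $r=s/(s-1)$ we have $f^*(v)=v^r/r$. The price $p(y)=sy^{s-1}$ has $\Pi(y)=y^s/r$ and $f^*(p(y))=s^ry^s/r$, so it is $s^r$-feasible.

Conversely, let $p$ be $\alpha$-feasible. Put $Q(y)=B+\int_0^yp$ and $c=\alpha^{1/r}$. By (1) and Young's inequality,
$$Q(y)\ \ge\ \frac{y^s}{s}+\frac{(p(y)/c)^r}{r}\ \ge\ \frac{y\,p(y)}{c}.$$
The function $Q$ is locally Lipschitz and $Q'=p$ almost everywhere. Hence $(\log Q)'\le c/y$ almost everywhere, and $Q(y)\le Q(1)y^c$ for $y\ge1$. But $Q(y)\ge y^s/s$, so $c\ge s$, that is, $\alpha\ge s^r$. ∎

### 4.4 Indivisible goods

Now let there be finitely many buyers of unit size, with bundles in $\{0,1\}^m$. Let the marginal costs be nonnegative, nondecreasing and not all zero, and interpolate $f$ linearly between the integers.

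Huang and Kim give competitive mechanisms here under regularity conditions on $f$. Tan, Yu, Boutaba and Leon-Garcia [8] show that thresholds are optimal among deterministic algorithms for one item with bounded values and finite capacity. The staircase gives an exact characterization for deterministic algorithms, with arbitrary valuations and no regularity conditions.

**Proposition 2.** *A deterministic $\alpha$-competitive algorithm for indivisible goods exists if and only if there are prices $0\le p_0\le p_1\le\cdots$ and a constant $B$ with*
$$\sum_{i=0}^{n-1}p_i-f(n)\ \ge\ \frac1\alpha f^*(p_n)-B\qquad(n=0,1,2,\dots).$$
*In that case, posting price $p_n$ for an item after $n$ copies of it have been sold is incentive compatible and $\alpha$-competitive.*

*Proof.* Sufficiency is the proof of (a), with the sum in place of the integral.

For necessity, follow the proof of (b). If some infimum in (2) is not attained, the constant price works. Otherwise $d_k$ can be chosen to be an integer, because $(f(z)+k)/z$ is decreasing on $(0,1]$ and monotone between consecutive positive integers. Batch $k$ then consists of $d_k$ unit buyers. The algorithm is deterministic, so every $y_k$ is an integer, and the staircase is constant on each interval $[n,n+1)$. Take $p_n=p(n)$ and evaluate (1) at $y=n$. ∎

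## References

[1] Z. Huang and A. Kim. Welfare maximization with production costs: a primal dual approach. SODA 2015; *Games and Economic Behavior* 118 (2019), 648–667. Statement numbers and the description of the proof follow arXiv:1411.4384.

[2] A. Blum, A. Gupta, Y. Mansour and A. Sharma. Welfare and profit maximization with production costs. FOCS 2011, 77–86. arXiv:1110.4992.

[3] X. Tan, A. Leon-Garcia, Y. Wu and D. H. K. Tsang. Online combinatorial auctions for resource allocation with supply costs and capacity limits. arXiv:2209.07035.

[4] X. Tan, B. Sun, A. Leon-Garcia, Y. Wu and D. H. K. Tsang. Mechanism design for online resource allocation: a unified approach. *Proc. ACM Meas. Anal. Comput. Syst.* 4(2), 2020. arXiv:2004.09640.

[5] H. Sang, B. Sun and X. Tan. Beyond a single optimal design: a dynamical systems characterization of online allocation with convex costs. arXiv:2609.22651, 2026.

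[6] R. El-Yaniv, A. Fiat, R. M. Karp and G. Turpin. Optimal search and one-way trading online algorithms. *Algorithmica* 30 (2001), 101–139.

[7] H. Nekouyan Jazi, B. Sun, R. Boutaba and X. Tan. Posted price mechanisms for online allocation with diseconomies of scale. WWW 2025. arXiv:2502.02543.

[8] X. Tan, S. Yu, R. Boutaba and A. Leon-Garcia. Threshold policies with tight guarantees for online selection with convex costs. arXiv:2310.06166.
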